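\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dm}{d^{\times}\!}

\begin{document}

\title{\bf A short proof of the Voronoi summation formula for $GL(n,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Miller and Schmid \cite{MS} established a Voronoi summation formula
for cusp forms on $GL(n,\Z)$ of arbitrary archimedean type. We give a short,
self-contained proof, in which one application of the rapid decay of cusp forms
replaces their analysis of distributions along Schubert cells.
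\end{abstract}

\section{Introduction}\label{sec:intro}

A Voronoi formula converts a sum of Fourier coefficients of an automorphic
form, twisted by an additive character, into a dual sum twisted by
hyperkloosterman sums. Miller and Schmid found such formulas for $GL(3)$ in
\cite{MS3} and for $GL(n)$ in \cite{MS}. Formally, the $GL(n)$ formula results
from a chain of Fourier transforms and inversions $x\mapsto 1/x$ applied to
distributions of one variable. The difficulty is to control these distributions
at $x=0$. In this paper we observe that magnifying one of them near the origin
amounts to following a cusp form into the cusp, where it decays rapidly. Once
that is known, each link of the chain contributes one Gamma factor and one
variable of the hyperkloosterman sum.

We first fix notation. Let $n\ge2$, $e(x)=e^{2\pi ix}$, $\dm x=dx/|x|$, and
$\widehat\phi(y)=\int_\R\phi(x)e(-xy)\,dx$. We consider a cusp form for
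$GL(n,\Z)$ with Fourier coefficients $a_k$, $k\in(\Z_{\ne0})^{n-1}$, and
representation parameter $(\lambda,\delta)\in\C^n\times(\Z/2\Z)^n$; the
definitions are recalled in section~\ref{sec:dist}. The form need not be
spherical, nor a Hecke eigenform. Put
\[
 \omega_j(x)=|x|^{\lambda_j}\sgn(x)^{\delta_j},\qquad
 \Omega_j=\omega_1\cdots\omega_j .
\]
As in \cite[\S2]{MS}, the center acts trivially, so that $\Omega_n=1$.

The formula involves an integral transform. For a character
$\chi(x)=|x|^s\sgn(x)^\eta$ of $\R^*$, write $\Re\chi=\Re s$ and
\[
 Mf(\chi)=\int_{\R^*}f(x)\chi(x)\,\dm x,\qquad
 \gamma(\chi)=(-1)^\eta\, G_\eta(1-s),
\]
where $G_0(s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2$ and
$G_1(s)=2i(2\pi)^{-s}\Gamma(s)\sin\frac{\pi s}2$. The classical formula for the
Fourier transform of a power function \cite{Tate} states that, for $\phi$ in
the Schwartz space $\Sch(\R)$,
\begin{equation}\label{tate}
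 \int_\R\widehat\phi(x)\,\chi(x)^{-1}dx=\gamma(\chi)\,M\phi(\chi)
 \qquad(\Re\chi<1),
\end{equation}
the right side being continued analytically from $0<\Re\chi<1$. Given a test
function $f\in\omega_n\Sch(\R)$, define
\begin{equation}\label{F}
 F(y)=\frac1{4\pi i}\sum_{\eta\in\Z/2\Z}\int_{\Re s=s_0}
 Mf(\chi)\prod_{j=1}^n\gamma(\chi\omega_j)\ \chi(y)\,ds\qquad(s_0\ll0).
\end{equation}
This is the transform of \cite[(1.5)--(1.7)]{MS}, with $s$ replaced by $-s$.
By \eqref{tate}, $Mf(\chi)\gamma(\chi\omega_n)$ is holomorphic for $\Re s\ll0$
and decays rapidly in vertical strips. The other Gamma factors are holomorphic
there and grow polynomially, by Stirling's formula. Hence $F$ is independent of
$s_0$ and decays rapidly at infinity.

The last ingredient is the hyperkloosterman sum. For nonzero integers
$q,c_1,\dots,c_{n-2}$, let $d=(d_1,\dots,d_{n-2})$ run over the tuples of
positive integers such that
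\begin{equation}\label{div}
 d_h\mid c_hq_{h-1},\qquad\text{where}\quad q_0=q,\quad
 q_h=\frac{q\,c_1\cdots c_h}{d_1\cdots d_h}.
\end{equation}
With $x_h$ running over $(\Z/q_h\Z)^*$ and $\overline{x_h}$ denoting its
inverse, set
\begin{equation}\label{kl}
 S(a,b;q,c,d)=\sum_{x_1,\dots,x_{n-2}}
 e\Bigl(\frac{d_1x_1a}{q}+\sum_{h=2}^{n-2}\frac{d_hx_h\overline{x_{h-1}}}{q_{h-1}}
 +\frac{b\,\overline{x_{n-2}}}{q_{n-2}}\Bigr).
\end{equation}
For $n=2$ this is to be read as $e(ab/q)$.

\begin{thm}[Miller--Schmid]\label{main}
Let $q,c_1,\dots,c_{n-2}$ be nonzero integers and let $a\bar a\equiv1\pmod q$.
For every $f\in|x|^{\lambda_n}\sgn(x)^{\delta_n}\Sch(\R)$,
\begin{multline*}
 \sum_{r\ne0}a_{c_{n-2},\dots,c_1,r}\;e\Bigl(-\frac{ra}q\Bigr)f(r)\\
 =\ |q|\sum_d\sum_{r\ne0}\frac{a_{r,d_{n-2},\dots,d_1}}{|r\,d_1\cdots d_{n-2}|}\;
 S(\bar a,r;q,c,d)\;
 F\Bigl(\frac{r\,d_{n-2}^2\,d_{n-3}^3\cdots d_1^{n-1}}
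 {q^n\,c_{n-2}\,c_{n-3}^2\cdots c_1^{n-2}}\Bigr),
\end{multline*}
with $d$ ranging over the tuples \eqref{div}. Both sides converge absolutely.
\end{thm}

This is \cite[Theorem 1.10]{MS} in its full generality.\footnote{The statement
there prints the first two arguments of $S$ in the opposite order. The sum
actually obtained in \cite[\S4]{MS} is $S(\bar a,r;q,c,d)$, which is also the
order used in \cite{KZ}.} Several other proofs are known. Goldfeld and Li
\cite{GL} use period integrals to treat Maass forms with all $c_h=1$. Ichino and
Templier \cite{IT} derive an adelic formula from Whittaker expansions and the
local functional equations for $GL(n)\times GL(1)$, and Jiang and Li \cite{JL}
derive it from the Godement--Jacquet theory. The shortest earlier proof we know
is that of K{\i}ral and Zhou \cite{KZ}. It takes as input the Hecke relations
and the functional equations of all twists of the standard $L$-function by
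primitive Dirichlet characters, and passes to additive twists by a computation
with double Dirichlet series and imprimitive Gauss sums. The last three papers
also cover situations that we do not consider, such as ramified forms or
Rankin--Selberg convolutions.

The proof below starts from automorphy. It uses no $L$-functions, Hecke
operators, adeles, or uniqueness of Whittaker models. Apart from elementary
distribution theory, it needs only \eqref{tate} and the fact that a Siegel set
meets every $GL(n,\Z)$-orbit. The analytic continuation and functional equation
of the additively twisted $L$-series come out as a by-product.

The closest earlier argument is the classical proof in \cite{MS}. The
distributions of section~\ref{sec:dist} are the ones introduced there, and so is
the recursion that they satisfy away from the origin, which we prove again in
proposition~\ref{recursion}. The new step is proposition~\ref{flat}. It takes
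the place of \cite[\S3]{MS}, where the origin is handled by a double induction
over Schubert cells, a calculus of vector fields along them, and the theory of
canonical extensions from \cite{MSd}. Our tools also have precedents. Using decay
toward a rational cusp goes back to Hecke. Rapid decay is applied to smoothed
automorphic distributions, for a different purpose, in \cite{MSp}. Testing a
distribution at a point by dilation is an idea of {\L}ojasiewicz \cite{Loj}.
Finally, lemma~\ref{mellin} is a simple substitute for the Mellin theory of
\cite{MSd}, proved by the homogeneity argument of Weil \cite{Weil}.

\section{Automorphic distributions}\label{sec:dist}

Let $G=GL(n,\R)$ and $\Gamma=GL(n,\Z)$. Let $N\subset G$ be the upper triangular
unipotent subgroup, and $B_-$ the lower triangular subgroup. We write
distributions as if they were functions. The spaces $V^\infty_{\lambda,\delta}$
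and $V^{-\infty}_{\lambda,\delta}$ consist of the smooth functions, respectively
distributions, on $G$ that satisfy
\begin{equation}\label{law}
 \tau(gb)=\tau(g)\prod_{j=1}^n|b_{jj}|^{\frac{n+1}2-j}\,\omega_j(b_{jj})^{-1}
 \qquad(b\in B_-).
\end{equation}
Integration over $O(n)$ gives a pairing $\langle\ ,\ \rangle$ between
$V^{-\infty}_{\lambda,\delta}$ and $V^\infty_{-\lambda,\delta}$ that is
invariant under left translation. We normalize it so that
$\langle\tau,v\rangle=\int_N\tau(u)v(u)\,du$ when $v$ is supported in the open
set $NB_-$. Extension by the transformation law to $NB_-$, and then by zero,
embeds $\Sch(N)$ continuously in $V^\infty_{-\lambda,\delta}$.\footnote{Let
$\Delta$ be the product of the lower right principal minors, so that
$NB_-=\{\Delta\ne0\}$. For $\kappa=ub\in O(n)$, the entries of $u$ and $b^{\pm1}$
are polynomials in $\kappa$ and $\Delta(\kappa)^{-1}$, while
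$\Delta(\kappa)^{-1}=\Delta(b^{-1})=\Delta(\kappa^{-1}u)$ is bounded by a
polynomial in $u$. So if $v\in\Sch(N)$, every derivative of $v$ on $O(n)$ is
$O(|\Delta|^A)$ for all $A$, with constants bounded by Schwartz seminorms.} In
particular, each element of $V^{-\infty}_{\lambda,\delta}$ restricts to a
tempered distribution on $N$.

As in \cite[\S2]{MS}, a cusp form with representation parameter
$(\lambda,\delta)$ is given by its automorphic distribution. This is a left
$\Gamma$-invariant $\tau\in V^{-\infty}_{\lambda,\delta}$ such that
$\int_{[U]}\tau(ug)\,du=0$ for the unipotent radical $U$ of every proper
standard parabolic subgroup. Here $[U]=(U\cap\Gamma)\backslash U$, with total
measure one. The smooth cusp forms belonging to $\tau$ are the functions
\[
 \Phi_v(g)=\langle\tau(g\,\cdot\,),v\rangle\qquad(v\in V^\infty_{-\lambda,\delta}).
\]
We shall prove theorem~\ref{main} for every such $\tau$.

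Let $E_{ij}$ denote the matrix units, and put $h_j(x)=I+xE_{j,j+1}$ and
$N_j=\{u\in N:u_{j,j+1}=0\}$. Suppose $U$ is one of the groups $N$, $N_j$,
$N_{j-1}\cap N_j$, and $\psi$ is a character of $U$ trivial on $U\cap\Gamma$.
The Fourier component
\[
 \tau_\psi(g)=\int_{[U]}\tau(ug)\,\overline{\psi(u)}\,du
\]
transforms by $\psi$ on the left and by \eqref{law} on the right. In the three
cases, its restriction to $NB_-$ is therefore described by a number
$\tau_\psi(I)$, a tempered distribution $\tau_\psi(h_j(x))$ on $\R$, and a
tempered distribution $\tau_\psi(h_j(x)h_{j-1}(t))$ on $\R^2$. If $w\in\Gamma$
normalizes $U$, a change of variables gives
\begin{equation}\label{conj}
 \tau_\psi(g)=\tau_{\psi'}(wg),\qquad\text{where }\ \psi'(u)=\psi(w^{-1}uw).
\end{equation}
If $U$ contains $h_i(\R)$, and $\theta$ is the restriction of $\psi$ to
$U\cap N_i$, integration in stages gives
\begin{equation}\label{stages}
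 \tau_\psi(g)=\int_{\R/\Z}\tau_\theta(h_i(t)g)\,\overline{\psi(h_i(t))}\,dt .
\end{equation}

For $k\in\Z^{n-1}$, consider the character $\psi_k(u)=e(\sum_ik_iu_{i,i+1})$ of
$N$, and put $\alpha_k=\tau_{\psi_k}(I)$. By cuspidality, $\alpha_k=0$ if some
$k_i$ is zero. The Fourier coefficients in theorem~\ref{main}
are\footnote{This is the normalization of \cite[\S2]{MS}, and it is the usual
one. For $v\in\Sch(N)$, a change of variables gives
$\int_{[N]}\Phi_v\overline{\psi_k}=\alpha_k\int_N\psi_kv
=a_k\prod_i|k_i|^{-i(n-i)/2}\,W_v(\operatorname{diag}(k_1\cdots k_{n-1},\dots,k_{n-1},1))$,
where $W_v(g)=\int_N\psi_{(1,\dots,1)}(u)\,v(g^{-1}u)\,du$ is Jacquet's
Whittaker function.}
\begin{equation}\label{ak}
 a_k=\alpha_k\prod_{i=1}^{n-1}\Omega_i(k_i).
\end{equation}
When $\theta$ is the restriction of $\psi_k$ to $N_j$, \eqref{conj} and
\eqref{stages} show that $\tau_\theta(h_j(x))$ is periodic, with expansion
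\begin{equation}\label{series}
 \tau_\theta(h_j(x))=\sum_{r\ne0}
 \alpha_{k_1,\dots,k_{j-1},r,k_{j+1},\dots,k_{n-1}}\;e(rx).
\end{equation}
In particular, these coefficients grow at most polynomially in $r$.

We now define the distributions that connect the two sides of the formula. Let
$1\le j\le n-1$, let $k=(k_i)_{i\ne j}$ be a tuple of $n-2$ nonzero integers,
and let $a,q$ be coprime integers with $q\neq0$. Then
\begin{equation}\label{psi}
 \psi(u)=e\Bigl(\,\sum_{i\ne j,\,j+1}k_iu_{i,i+1}
 +k_{j+1}\,(q\,u_{j,j+2}+a\,u_{j+1,j+2})\Bigr)
\end{equation}
is a character of $N_j$; the term with $k_{j+1}$ is omitted if $j=n-1$. Set
\[
 \sigma_{j,k,a,q}(x)=\tau_\psi\bigl(h_j(x-a/q)\bigr).
\]
For $j=n-1$, \eqref{series} gives
\begin{equation}\label{top}
 \sigma_{n-1,k,a,q}(x)=\sum_{r\ne0}\alpha_{k,r}\;e(-ra/q)\,e(rx).
\end{equation}
The next proposition lowers $j$ by one.

\begin{prop}\label{recursion}
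Put $k_0=1$ and $m=k_{j-1}q$, and let $a\bar a\equiv1\pmod q$. On the set
$x\ne0$,
\[
 \sigma_{j,k,a,q}(x)=\frac{\omega_j(qx)}{|qx|\,\omega_{j+1}(qx)}\
 \widehat\rho\,\Bigl(\frac{k_{j-1}}{qx}\Bigr),
\]
where
\[
 \rho=\begin{cases}
 \displaystyle\ \sum_{r\ne0}\alpha_{r,k}\;e(r\bar a/q)\;\boldsymbol\delta_{r/q}
 &\text{if }j=1,\\[16pt]
 \displaystyle\ \sum_{d\mid m,\ d>0}\ \sum_{a'\in(\Z/\frac md\Z)^*}
 e(d\,a'\bar a/q)\;\sigma_{j-1,k',a',m/d}&\text{if }j\ge2.
 \end{cases}
\]
Here $\boldsymbol\delta_p$ is the unit mass at $p$, and $k'=(k'_i)_{i\ne j-1}$
is given by $k'_j=d$ and $k'_i=k_i$ otherwise.
\end{prop}

\begin{proof}
Choose $w=\left(\begin{smallmatrix}\bar a&*\\ q&a\end{smallmatrix}\right)\in
SL(2,\Z)$, and embed $2\times2$ matrices in rows and columns $j,j+1$. Then $w$
normalizes $N_j$. The map $u\mapsto w^{-1}uw$ multiplies the column
$(u_{j,j+2},u_{j+1,j+2})^t$ by $w^{-1}$ on the left, and the row
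$(u_{j-1,j},u_{j-1,j+1})$ by $w$ on the right. Since $(q,a)\,w^{-1}=(0,1)$, the
character $\psi'$ in \eqref{conj} is
\[
 \psi'(u)=e\Bigl(\,\sum_{i\ne j-1,\,j}k_iu_{i,i+1}
 +k_{j-1}\,(\bar a\,u_{j-1,j}+q\,u_{j-1,j+1})\Bigr),
\]
the term with $k_{j-1}$ being omitted if $j=1$. For $x\ne0$ we have
\[
 w\,h_j\Bigl(x-\frac aq\Bigr)=h_j\Bigl(\frac{\bar a}q-\frac1{q^2x}\Bigr)
 \begin{pmatrix}(qx)^{-1}&0\\ q&qx\end{pmatrix}.
\]
By \eqref{conj} and \eqref{law}, it therefore suffices to prove that
\begin{equation}\label{goal}
 \tau_{\psi'}\bigl(h_j(x+\bar a/q)\bigr)=\widehat\rho\,(-mx).
\end{equation}
For $j=1$ this is \eqref{series}.

Suppose $j\ge2$. Let $\theta$ be the restriction of $\psi'$ to
$N_{j-1}\cap N_j$, and put $P(x,t)=\tau_\theta(h_j(x)h_{j-1}(t))$. From
$h_{j-1}(z)h_j(x)=(I+zxE_{j-1,j+1})\,h_j(x)h_{j-1}(z)$ we get
\begin{equation}\label{heis}
 \tau_\theta\bigl(h_{j-1}(z)h_j(x)h_{j-1}(t)\bigr)=e(mzx)\,P(x,t+z).
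\end{equation}
Conjugation by $N$ fixes $\theta$, so $\tau_\theta$ is left invariant under
$N\cap\Gamma$. Thus
\begin{equation}\label{per}
 P(x+1,t)=P(x,t)=e(mx)\,P(x,t+1).
\end{equation}
By \eqref{stages}, the $\ell$-th Fourier coefficient of $P$ in $x$ is the value
at $h_{j-1}(t)$ of the Fourier component of $\tau$ for the character
\[
 u\mapsto e\Bigl(\,\sum_{i\ne j-1,\,j}k_iu_{i,i+1}+m\,u_{j-1,j+1}+\ell\,u_{j,j+1}\Bigr)
\]
of $N_{j-1}$. Write $d=\gcd(\ell,m)$ and $\ell=da'$. This character is then
\eqref{psi} for the data $(j-1,k',a',m/d)$. With the abbreviation
$\sigma_\ell=\sigma_{j-1,k',a',m/d}$, we conclude that
\[
 P(x,t)=\sum_{\ell\in\Z}\sigma_\ell(t+\ell/m)\,e(\ell x).
\]
The second equality in \eqref{per} says that $\sigma_{\ell+m}=\sigma_\ell$. Now
apply \eqref{stages} to $\psi'$, using \eqref{heis} and
$\psi'(h_{j-1}(t))=e(mt\bar a/q)$:
\begin{align*}
 \tau_{\psi'}\bigl(h_j(x+\bar a/q)\bigr)
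 &=\int_{\R/\Z}P(x+\bar a/q,\,t)\,e(mxt)\,dt\\
 &=\int_{\R/\Z}\ \sum_{\ell\in\Z}e(\ell\bar a/q)\,
   \sigma_\ell(t+\ell/m)\,e\bigl(mx(t+\ell/m)\bigr)\,dt\\
 &=\sum_{\ell\in\Z/m\Z}e(\ell\bar a/q)\int_\R\sigma_\ell(t)\,e(mxt)\,dt .
\end{align*}
This is \eqref{goal}. To justify the last step, write $\int_{\R/\Z}dt$ as
$\int_\R\beta(t)\,dt$, where $\beta\in C_c^\infty(\R)$ and
$\sum_{i\in\Z}\beta(t+i)=1$, and pair with $\phi(x)\in C_c^\infty(\R)$. The
$\ell$-th term is then $e(\ell\bar a/q)$ times the tempered distribution
$\sigma_\ell$ applied to $\beta(t-\ell/m)\,\widehat\phi(-mt)$. The sum of these
test functions over a residue class of $\ell$ modulo $m$ converges to
$\widehat\phi(-mt)$ in $\Sch(\R)$.
\end{proof}

\section{Vanishing at the origin}\label{sec:flat}

For a tempered distribution $\sigma$ on $\R$ and $\phi\in\Sch(\R)$, put
\[
 (\sigma\star\phi)(y)=\int_\R\sigma(xy)\,\phi(x)\,dx\qquad(y\ne0).
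\]
We call $\sigma$ \emph{flat} if $(\sigma\star\phi)(y)=O(|y|^A)$ as $y\to0$, for
every $\phi\in\Sch(\R)$ and every $A>0$. This is the only form of vanishing to
infinite order that we need.

\begin{prop}\label{flat}
Every $\sigma_{j,k,a,q}$ is flat.
\end{prop}

The proof rests on the rapid decay of cusp forms, in the following form: a cusp
form is small at $g$ whenever the lattice $\Z^ng$ contains a short vector. The
standard proof is included in the appendix.

\begin{lem}\label{decay}
Let $v\in V^\infty_{-\lambda,\delta}$ and $A>0$. Then, uniformly in $g\in G$ and
in the nonzero row vector $\xi\in\Z^n$,
\[
 \Phi_v(g)=O\Bigl(\bigl(\|\xi g\|\,|\det g|^{-1/n}\bigr)^A\Bigr).
\]
\end{lem}

\begin{proof}[Proof of proposition~\ref{flat}]
Write $\sigma=\sigma_{j,k,a,q}$ and $h=h_j(-a/q)$, and let $\psi$ be the
character \eqref{psi}. Its conjugate
\[
 \psi_0(u)=\psi(huh^{-1})
 =e\Bigl(\,\sum_{i\ne j,\,j+1}k_iu_{i,i+1}+k_{j+1}\,q\,u_{j,j+2}\Bigr)
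\]
involves neither row $j+1$ nor column $j+1$ of $u$. (The last term is again
omitted if $j=n-1$.) Hence $\psi_0$ is fixed under conjugation by the diagonal
matrix $D_y$ whose $(j+1)$-st entry is $1/y$ and whose other diagonal entries
are $1$. Since $D_yh_j(x)=h_j(xy)D_y$,
\[
 \tau_\psi\bigl(hD_y\,u\,h_j(x)\bigr)=\psi_0(u)\,\sigma(xy)\,\nu(y)
 \qquad(u\in N_j),
\]
where $\nu(y)=|y|^{j+1-\frac{n+1}2}\omega_{j+1}(y)$ comes from \eqref{law}.

Fix $\beta\in C_c^\infty(N_j)$ with $\int\beta\,\psi_0=1$. Given
$\phi\in\Sch(\R)$, define $v\in\Sch(N)$ by $v(u\,h_j(x))=\beta(u)\phi(x)$.
Pairing the last identity with $v$, we find
\begin{equation}\label{period}
 \nu(y)\,(\sigma\star\phi)(y)
 =\int_{[N_j]}\Phi_v(uhD_y)\,\overline{\psi(u)}\,du .
\end{equation}
Let $\xi\in\Z^n$ have entries $q,a$ in positions $j,j+1$, and zeros elsewhere.
For $u\in N_j$, the vector $\xi u$ still has entries $q,a$ in these positions,
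so the $(j+1)$-st entry of $\xi uh$ is zero. Therefore $\xi uhD_y=\xi uh$, which
is bounded as $u$ ranges over a bounded fundamental domain. On the other hand,
$\det(uhD_y)=1/y$. By lemma~\ref{decay}, the right side of \eqref{period} is
$O(|y|^{A/n})$ for every $A>0$.
\end{proof}

Flat distributions have Mellin transforms in a left half plane, and these can be
computed without regard to the origin.

\begin{lem}\label{mellin}
Let $\sigma$ be flat, and let $\Re\chi$ be sufficiently negative.

\noindent{\rm a)} There is a unique number $M\sigma(\chi)$ such that, for all
$\phi\in\Sch(\R)$,
\[
 \int_{\R^*}(\sigma\star\phi)(y)\,\chi(y)\,\dm y
 =M\sigma(\chi)\int_\R\phi(x)\,\chi(x)^{-1}dx .
\]
Both integrals converge absolutely.

\noindent{\rm b)} Suppose that $\sigma(x)=\mu(x)|x|^{-1}\widehat\rho\,(p/x)$ on
$x\ne0$, where $\rho$ is flat, $\mu$ is a character of $\R^*$, and $p\in\R^*$.
Then, for $\Re\chi\ll0$,
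\[
 M\sigma(\chi)=|p|^{-1}(\chi\mu)(p)\;\gamma(\chi\mu)\;M\rho(\chi\mu).
\]
\end{lem}

\begin{proof}
Because $\sigma$ is tempered, $(\sigma\star\phi)(y)=O(|y|^C)$ as $|y|\to\infty$,
with $C>0$ depending only on $\sigma$. By flatness, the left side of a) thus
converges for $\Re\chi<-C$, and by the Banach--Steinhaus theorem it defines a
tempered distribution $T$. A change of the variable $y$ shows that
$T(tx)=\chi(t)^{-1}T(x)$ for all $t\in\R^*$. The restriction of $\chi T$ to
$\R^*$ is therefore invariant under dilations, and hence is a constant
$M\sigma(\chi)$. The difference $T-M\sigma(\chi)\chi^{-1}$ is supported at the
origin and is homogeneous of a degree with positive real part. It must vanish,
since the derivatives of $\boldsymbol\delta_0$ have degrees $-1,-2,\dots$. This
proves a).

For b), take $\phi\in C_c^\infty(\R^*)$ with $\int\phi\,\chi^{-1}dx=1$, and put
$\phi_1(z)=|z|^{-1}\mu(p/z)\,\phi(p/z)$. The substitution $z=p/x$ gives
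$M\phi_1(\chi\mu)=|p|^{-1}(\chi\mu)(p)$ and
\[
 (\sigma\star\phi)(y)=\mu(y)\int_\R|y|^{-1}\widehat\rho\,(z/y)\,\phi_1(z)\,dz
 =\mu(y)\,(\rho\star\widehat{\phi_1})(y).
\]
Integrate against $\chi(y)\,\dm y$ and apply a) to both sides. By \eqref{tate},
the result is
$M\sigma(\chi)=M\rho(\chi\mu)\,\gamma(\chi\mu)\,M\phi_1(\chi\mu)$.
\end{proof}

\section{Proof of the formula}\label{sec:proof}

Only finitely many distributions occur below, so we may work in a single half
plane $\Re\chi\ll0$.

The distribution $\rho$ in proposition~\ref{recursion} is flat. For $j\ge2$ this
follows from proposition~\ref{flat}. For $j=1$ it follows from the polynomial
growth of the $\alpha_{r,k}$, because
$(\boldsymbol\delta_p\star\phi)(y)=|y|^{-1}\phi(p/y)$. In that case $M\rho$ may
be computed term by term, with $M\boldsymbol\delta_p(\chi)=\chi(p)/|p|$. We can
thus apply lemma~\ref{mellin}\,b) with $\mu=\omega_j/\omega_{j+1}$ and
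$p=k_{j-1}/q$. Taking into account the constant factor $\mu(q)/|q|$ in
proposition~\ref{recursion}, we obtain
\begin{equation}\label{step}
 M\sigma_{j,k,a,q}(\chi\omega_{j+1})
 =\gamma(\chi\omega_j)\;\frac{\chi(k_{j-1}/q)}{|k_{j-1}|}\;
 \frac{\omega_j(k_{j-1})}{\omega_{j+1}(q)}\;M\rho(\chi\omega_j).
\end{equation}

The second fraction disappears if we normalize as in \eqref{ak}. Put
\[
 Z_j(k,a,q)=\Omega_{j+1}(q)\prod_{i\ne j}\Omega_i(k_i)\cdot
 M\sigma_{j,k,a,q}(\chi\omega_{j+1}).
\]
For $j\ge2$ we have $\Omega_j(q)\,\Omega_j(k_{j-1})=\Omega_j(m/d)\,\Omega_j(d)$,
so \eqref{step} becomes
\begin{equation}\label{Zj}
 Z_j(k,a,q)=\gamma(\chi\omega_j)\,\frac{\chi(k_{j-1}/q)}{|k_{j-1}|}
 \sum_{d\mid m}\ \sum_{a'\in(\Z/\frac md\Z)^*}
 e\Bigl(\frac{d\,a'\bar a}q\Bigr)\,Z_{j-1}(k',a',m/d).
\end{equation}
For $j=1$ it becomes
\begin{equation}\label{Z1}
 Z_1(k,a,q)=\gamma(\chi\omega_1)\sum_{r\ne0}a_{r,k}\;
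 e\Bigl(\frac{r\bar a}q\Bigr)\,\Bigl|\frac qr\Bigr|\;\chi\Bigl(\frac r{q^2}\Bigr).
\end{equation}

Now start from $j=n-1$ and $k=(c_{n-2},\dots,c_1)$. Apply \eqref{Zj} a total of
$n-2$ times, and then \eqref{Z1}. At the $h$-th step $j=n-h$ and $k_{j-1}=c_h$.
If the summation variables $d,a'$ of that step are called $d_h,x_h$, and
$x_0=a$, then the step replaces the pair $(x_{h-1},q_{h-1})$ by $(x_h,q_h)$.
Hence the $d_h$ range over \eqref{div}, the last tuple $k$ is
$(d_{n-2},\dots,d_1)$, and the exponentials add up to $S(\bar a,r;q,c,d)$. The
absolute values and the arguments of $\chi$ multiply, respectively, to
\[
 \frac{|q_{n-2}|}{|r\,c_1\cdots c_{n-2}|}=\frac{|q|}{|r\,d_1\cdots d_{n-2}|}
 \quad\text{and}\quad
 \frac r{q_{n-2}^2}\prod_{h=1}^{n-2}\frac{c_h}{q_{h-1}}
 =\frac{r\,d_{n-2}^2\cdots d_1^{n-1}}{q^n\,c_{n-2}\cdots c_1^{n-2}}\,.
\]
Call the last quantity $y_{r,d}$. We have shown that
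\begin{equation}\label{chain}
\begin{aligned}
 Z_{n-1}(k,a,q)&=R(\chi)\prod_{j=1}^{n-1}\gamma(\chi\omega_j),\qquad\text{where}\\
 R(\chi)&=|q|\sum_d\sum_{r\ne0}
 \frac{a_{r,d_{n-2},\dots,d_1}}{|r\,d_1\cdots d_{n-2}|}\;
 S(\bar a,r;q,c,d)\;\chi(y_{r,d}).
\end{aligned}
\end{equation}
This series converges absolutely for $\Re\chi\ll0$.

It remains to insert the test function. Let $\phi\in\Sch(\R)$ be the Fourier
transform of $f/\omega_n$. Since $\omega_n^{-1}=\Omega_{n-1}$, equations
\eqref{top} and \eqref{ak} give
\[
 L(y):=\sum_{r\ne0}a_{k,r}\;e(-ra/q)\,f(ry)
 =\omega_n(y)\prod_{i=1}^{n-2}\Omega_i(k_i)\cdot(\sigma_{n-1,k,a,q}\star\phi)(y).
\]
By lemma~\ref{mellin}\,a), \eqref{tate} and \eqref{chain},
\begin{equation}\label{final}
 ML(\chi)=Z_{n-1}(k,a,q)\int_\R\phi(x)\,(\chi\omega_n)(x)^{-1}dx
 =R(\chi)\,Mf(\chi)\prod_{j=1}^n\gamma(\chi\omega_j).
\end{equation}
On a line $\Re s=s_0\ll0$, the series $R(\chi)$ converges absolutely and
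uniformly, and the factor multiplying it decays rapidly. We may therefore apply
Mellin inversion to the continuous function $L$ at $y=1$, and integrate term by
term. By \eqref{F}, this replaces each $\chi(y_{r,d})$ in $R(\chi)$ by
$F(y_{r,d})$. Since $L(1)$ is the left side of the formula,
theorem~\ref{main} is proved.\hfill$\square$

\medskip

The function $L$ decays rapidly at infinity as well as at the origin, so $ML$ is
entire. For $\Re\chi\gg0$ it equals $Mf(\chi)$ times the Dirichlet series
$\sum_{r\ne0}a_{k,r}\,e(-ra/q)\,\chi(r)^{-1}$. Letting $f$ vary in
$C_c^\infty(\R^*)$, we see that this series has an entire continuation. By
\eqref{final}, the continuation equals
$R(\chi)\prod_{j=1}^n\gamma(\chi\omega_j)$ for $\Re\chi\ll0$. This is the
functional equation mentioned in the introduction.

\appendix

\section{Appendix: Proof of Lemma~\ref{decay}}

The argument is the classical one of Gelfand and Piatetski-Shapiro; see
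\cite{MSr} for its history and for much more general statements.

The center acts trivially, so we may assume $|\det g|=1$. The distribution
$\tau$ has finite order on the compact group $O(n)$, and the derivatives up to
that order of $\kappa\mapsto v(g^{-1}\kappa)$ grow polynomially in $g$, with an
exponent independent of $v$. Hence
\begin{equation}\label{growth}
 \Phi_v(g)=\langle\tau,v(g^{-1}\,\cdot\,)\rangle=O_v(\|g\|^C),
\end{equation}
with $C$ depending only on $\tau$. Every right derivative of $\Phi_v$ is again
of the form $\Phi_{v'}$, so it satisfies \eqref{growth} with the same $C$.

Replacing $(g,\xi)$ by $(wg,\xi w^{-1})$ for a suitable $w\in\Gamma$, we may
also assume that $g$ lies in a Siegel set \cite[\S1]{Borel}. That is,
$g=u_0\,t\,\kappa$ with $u_0$ in a fixed compact subset of $N$, $\kappa\in O(n)$,
and $t$ a positive diagonal matrix whose entries satisfy
$t_i/t_{i+1}\ge\sqrt3/2$. Let $T=t_p/t_{p+1}$ be the largest of these ratios.
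Then $\|g^{\pm1}\|=O(T^n)$, and so $1\le\|\xi\|=O(\|\xi g\|\,T^n)$. It is
therefore enough to show that $\Phi_v(g)=O(T^{-A})$ for every $A$.

Let $U$ be the unipotent radical of the standard parabolic subgroup of type
$(p,n-p)$. It is abelian, so $[U]$ is a torus. For a fixed $X$ in its Lie
algebra, $g^{-1}Xg=O(T^{-1})$. By \eqref{growth}, the derivatives of order $B$
of the function $u\mapsto\Phi_v(ug)$ on $[U]$ are thus $O(T^{nC-B})$. This
function has mean zero by cuspidality, and a function of mean zero on a torus is
bounded by a constant times the supremum of its derivatives of order $B$. Hence
$\Phi_v(g)=O(T^{nC-B})$ for every $B$.\hfill$\square$

\end{document}
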